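\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Hook and two-row constituents of Kronecker squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every partition $\lambda$ of $n$ that is not a rectangle, we determine which hook shapes and which two-row shapes occur in the tensor square of the irreducible $\Sg_n$-module $M_\lambda$. Together with the known results for rectangles, this settles both questions. The hook $(n-d,1^d)$ occurs if and only if $d<|\lambda\cap\lambda'|$. The shape $(n-b,b)$ occurs if and only if $n-b\geq\max(\lambda_1-\lambda_2,\lambda'_1-\lambda'_2)$, apart from an explicit list of exceptions in which $b=n/2$ is odd. For hooks, we construct invariant differential forms with coefficients in $\End(M_\lambda)$ from the self-conjugate subshapes of $\lambda$. For two-row shapes, we combine the configuration formula of Lauda and Panova with the semigroup property.
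\end{abstract}
\maketitle

\section{Introduction}

Write $M_\lambda$ for the irreducible complex representation of the symmetric group $\Sg_n$ indexed by $\lambda\vdash n$, and define the \emph{Kronecker coefficients} by
\[
M_\lambda\otimes M_\mu\cong\bigoplus_\nu M_\nu^{\oplus g(\lambda,\mu,\nu)}.
\]
Deciding whether $g(\lambda,\mu,\nu)$ is nonzero is NP-hard \cite{IMW}. Even for the \emph{Kronecker squares} $M_\lambda\otimes M_\lambda$, which are the subject of the Saxl and tensor square conjectures \cite{PPV}, the set of constituents is known only for special $\lambda$.

Positive formulas with $\lambda$ and $\mu$ unrestricted are available when $\nu$ is a hook, by Blasiak \cite{Bla} (see also \cite{Hay,Liu}), and when $\nu$ has two rows, by Lauda and Panova \cite{LP}. These formulas do not say when the sets they count are empty. For squares, the basic case in which this is understood is that of rectangles.

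\begin{theorem}[Pak--Panova \cite{PPstrict,PPuni}]\label{t rect}
Let $\lambda=(a^p)$ and $n=ap$. Then
\[
\sum_d g(\lambda,\lambda,(n-d,1^d))\,t^d=\prod_{i=2}^{\min(a,p)}(1+t^{2i-1}),
\qquad
g(\lambda,\lambda,(n-b,b))=[q^b]\,(1-q)\qbin{a+p}{p}_q .
\]
\end{theorem}

Both sequences have internal zeros. Those of the first were determined by Ikenmeyer and Panova \cite{IP} for use in geometric complexity theory. Those of the second are the subject of the strict unimodality theorem for Gaussian polynomials \cite{PPstrict}.

Other results restrict either $\lambda$ or the size of $d$ and $b$. Saxl, Zisser, and Vallejo \cite{Sax,Zis,Val} computed $g(\lambda,\lambda,\nu)$ for all $\lambda$ when $\nu$ has few cells below its first row. There are explicit formulas when $\lambda$ is itself a hook or has two rows \cite{Rem,RW,Ros}. Pak, Panova, and Vallejo \cite{PPV} studied hooks and two-row shapes in the squares of staircases and of two other families of self-conjugate shapes. For staircases much more is now known; see \cite{Ike,Bes,Slo}.

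In this paper we answer both questions for all non-rectangular $\lambda$. For hooks, it turns out that only rectangles have internal zeros.

\begin{theorem}[Hook Criterion]\label{t hook}
Let $\lambda\vdash n$ be a non-rectangular partition and let $0\leq d<n$. Then
\[
g(\lambda,\lambda,(n-d,1^d))>0\quad\Longleftrightarrow\quad d<|\lambda\cap\lambda'|.
\]
\end{theorem}

Call a non-rectangular $\lambda\vdash n$ \emph{exceptional} if $n\equiv 2\pmod 4$ and $\lambda$ or $\lambda'$ has one of the following forms, where $a,c,q$ are positive integers:
\begin{equation}\label{e list}
\begin{gathered}
(a,c),\quad (c+1,c,c),\quad (c+2,c,c),\quad (c+1,c+1,c),\quad (c+2,c+2,c),\\
(c+1,c+1,c,c),\quad (4,2^q),\quad (3,3,2^q),\quad (4,3^q),\quad (4,4,4,4,3,3).
\end{gathered}
\end{equation}

\begin{theorem}[Two-Row Criterion]\label{t two}
Let $\lambda\vdash n$ be a non-rectangular partition and let $0\leq b\leq n/2$. If $\lambda$ is exceptional and $b=n/2$, then $g(\lambda,\lambda,(n-b,b))=0$. In all other cases,
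\[
g(\lambda,\lambda,(n-b,b))>0\quad\Longleftrightarrow\quad n-b\geq\max(\lambda_1-\lambda_2,\ \lambda'_1-\lambda'_2).
\]
\end{theorem}

In particular, the Kronecker square of any self-conjugate shape other than $(k^k)$ contains every hook, every two-row shape, and every two-column shape (Corollary \ref{c selfconj}). Our results are about squares only; we do not decide positivity for general pairs $\lambda\neq\mu$.

Here is the idea behind the Hook Criterion. The sum of two consecutive hook multiplicities is a sum of products of Littlewood--Richardson coefficients, so it is easy to show that this sum is positive. The difficulty is to tell which of the two summands is responsible. We regard the sum as the dimension of a graded piece of an algebra $K$ of invariant forms. One summand is then the dimension of the kernel of multiplication by a certain element $\theta$ of degree one. Each self-conjugate $\gamma\subseteq\lambda$ gives a form $J_\gamma$ of degree $|\gamma|$, and this form lies in the kernel if $\gamma$ contains the whole diagonal of $\lambda$. The degrees obtained in this way all have the same parity. Since the kernel is an ideal, we can reach the other parity by multiplying $J_\gamma$ by a second element of degree one, and the main work is to prove that this product is nonzero.

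Section \ref{s background} fixes notation and recalls the standard facts we need. The Hook Criterion is proved in Section \ref{s hooks} and the Two-Row Criterion in Section \ref{s two}; these two sections are independent. Section \ref{s consequences} records some consequences and compares our forms with the character criterion of \cite{PPV}.

\section{Partitions, Young's orthogonal form, and $SL_2$-modules}\label{s background}

\subsection{Partitions}
We identify a partition $\lambda$ with its set of cells $(i,j)$, $1\leq j\leq\lambda_i$, drawn in matrix coordinates. Its conjugate is $\lambda'$, its number of parts is $\ell(\lambda)$, and $m_j(\lambda)$ is the number of its parts equal to $j$. Put $\bar\lambda=(\lambda_2,\lambda_3,\ldots)$. The transpose of the cell $z=(i,j)$ is $z^t=(j,i)$, and $z$ is \emph{diagonal} if $z=z^t$. The partition $\lambda+\mu$ has parts $\lambda_i+\mu_i$, and $\lambda\sqcup\mu:=(\lambda'+\mu')'$ is obtained by merging the parts of $\lambda$ and $\mu$. We write $[a,b]$ for an interval of integers and follow \cite{Mac} for symmetric functions.

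\subsection{The semigroup property}
For $\lambda\vdash n$, define
\begin{align*}
H(\lambda)&=\{d\in[0,n-1]: g(\lambda,\lambda,(n-d,1^d))>0\},\\
B(\lambda)&=\{b\in[0,\lfloor n/2\rfloor]: g(\lambda,\lambda,(n-b,b))>0\}.
\end{align*}
We say that $\lambda$ is \emph{balanced} if $n$ is even and $n/2\in B(\lambda)$.

\begin{proposition}\label{p semigroup}
Let $\lambda$ and $\mu$ be nonempty partitions.
\begin{enumerate}
\item[(i)] $H(\lambda')=H(\lambda)$ and $B(\lambda')=B(\lambda)$.
\item[(ii)] If $\mu$ is obtained from $\lambda$ by deleting a row or a column, then $H(\mu)\subseteq H(\lambda)$.
\item[(iii)] Both $B(\lambda+\mu)$ and $B(\lambda\sqcup\mu)$ contain the sumset $B(\lambda)+B(\mu)$. In particular, the balanced partitions are closed under $+$ and $\sqcup$.
\end{enumerate}
\end{proposition}
\begin{proof}
Statement (i) holds because $M_{\lambda'}\cong M_\lambda\otimes\sgn$. The triples of partitions with nonzero Kronecker coefficient are closed under addition \cite{CHM}. With (i), this gives (iii). It also gives (ii), since $g((1^k),(1^k),(k))=1$.
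\end{proof}

\subsection{Young's orthogonal form}
For a skew shape $D$ with $m$ cells, let $M_D$ be the $\Sg_m$-module with a basis $v_T$ indexed by the standard tableaux of shape $D$, on which $s_k=(k\ \,k{+}1)$ acts by
\begin{equation}\label{e young}
s_kv_T=a^{-1}v_T+\sqrt{1-a^{-2}}\;v_{s_kT}.
\end{equation}
Here $a$ is the content of the cell containing $k+1$ minus that of the cell containing $k$; see \cite{OV}. The second coefficient is nonzero exactly when $s_kT$ is standard. Splitting a tableau into its entries $\leq c$ and its entries $>c$ gives an isomorphism of $\Sg_c\times\Sg_{n-c}$-modules
\begin{equation}\label{e restrict}
M_\lambda=\bigoplus_{\gamma\subseteq\lambda,\ |\gamma|=c}M_\gamma\otimes M_{\lambda/\gamma}.
\end{equation}

\subsection{$SL_2$-modules}
Let $V_u$ be the irreducible $SL_2(\CC)$-module of dimension $u+1$. By the Clebsch--Gordan rule, $V_w$ occurs in $V_{u_1}\otimes\cdots\otimes V_{u_k}$ if and only if $w+u_1+\cdots+u_k$ is even and none of the numbers $w,u_1,\ldots,u_k$ exceeds the sum of the others.

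Put $R_{p,a}=\Sym^pV_a$. Its character is the Gaussian polynomial $\qbin{a+p}{p}_q$, shifted to be symmetric about degree zero. Thus $R_{p,a}\cong R_{a,p}$, the largest constituent of $R_{p,a}$ is $V_{pa}$, and
\begin{equation}\label{e thin}
R_{1,a}=V_a,\qquad R_{2,a}=V_{2a}\oplus V_{2a-4}\oplus V_{2a-8}\oplus\cdots.
\end{equation}
We call $p,a$ the \emph{sides} and $pa$ the \emph{area} of $R_{p,a}$. By convention, $R_{0,a}=V_0$ for every integer $a$, and $R_{p,a}=0$ if $p>0>a$. Finally, set
\[
W_\lambda=\bigoplus_{0\leq b\leq n/2}V_{n-2b}^{\oplus g(\lambda,\lambda,(n-b,b))}.
\]
Then $b\in B(\lambda)$ if and only if $V_{n-2b}$ occurs in $W_\lambda$. Theorem \ref{t rect} says that $W_{(a^p)}\cong R_{p,a}$.

\section{Hook constituents}\label{s hooks}

We first translate the problem into a question about invariant forms (\S\ref{ss forms}) and construct two families of such forms (\S\ref{ss J}--\ref{ss raise}). These account for the largest elements of $H(\lambda)$. The others are found by induction (\S\ref{ss complete}), starting from a family of shapes for which there is a product formula (\S\ref{ss product}).

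\subsection{Invariant forms}\label{ss forms}
Fix $\lambda\vdash n$. Let $E$ be the exterior algebra on generators $\theta_1,\ldots,\theta_n$. The group $\Sg_n$ acts on $E$ by permuting the generators and on $\End(M_\lambda)$ by conjugation. Define the graded algebra
\[
K=\bigoplus_cK_c=\big(\End(M_\lambda)\otimes E\big)^{\Sg_n},
\]
where $\End(M_\lambda)$ has degree $0$. We use the same symbol for an element of $\CC\Sg_n$ and for its image in $\End(M_\lambda)$. Two elements of $K_1$ are
\[
\theta=\sum_{i}1\otimes\theta_i\qquad\text{and}\qquad\Theta=\sum_iL_i\otimes\theta_i,\quad\text{where } L_i=\sum_{k\neq i}(i\ \,k).
\]
They satisfy $\theta\Theta=-\Theta\theta$. Put $G_\lambda(t)=\sum_dg(\lambda,\lambda,(n-d,1^d))\,t^d$. Part (ii) of the next proposition is standard; compare \cite[Proposition 3.1]{Bla}.

\begin{proposition}\label{p forms}
With this notation:
\begin{enumerate}
\item[(i)] If $x\in K_{d+1}$ is nonzero and $\theta x=0$, then $d\in H(\lambda)$.
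\item[(ii)] $(1+t)\,G_\lambda(t)=\sum_{\gamma\subseteq\lambda\cap\lambda'}\langle s_{\lambda/\gamma},s_{\lambda/\gamma'}\rangle\,t^{|\gamma|}$.
\item[(iii)] $H(\lambda)\subseteq[0,|\lambda\cap\lambda'|-1]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E'\subset E$ be the subalgebra generated by the differences $\theta_i-\theta_j$. Its component of degree $d$ is the $d$-th exterior power of $M_{(n-1,1)}$, which is $M_{(n-d,1^d)}$. Hence $K':=(\End(M_\lambda)\otimes E')^{\Sg_n}$ has Hilbert series $G_\lambda(t)$. We have $K=K'\oplus\theta K'$, and multiplication by $\theta$ is injective on $K'$. Its kernel on $K$ is therefore $\theta K'$, which proves (i).

It also follows that $K$ has Hilbert series $(1+t)G_\lambda(t)$. An element of $K_c$ is determined by its coefficient of $\theta_1\cdots\theta_c$. This coefficient can be any endomorphism of $M_\lambda$ that commutes with $\Sg_{n-c}$ and transforms by the sign character under conjugation by $\Sg_c$. Counting such endomorphisms with \eqref{e restrict} gives (ii), and (iii) follows by comparing degrees.
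\end{proof}

\subsection{Forms attached to self-conjugate shapes}\label{ss J}

Let $\gamma\vdash c$ be self-conjugate. Since $M_\gamma\cong M_\gamma\otimes\sgn$, there is an element $j_\gamma\in\CC\Sg_c$, unique up to a scalar, that acts invertibly on $M_\gamma$, acts as zero on the other irreducible modules, and satisfies
\[
\sigma j_\gamma\sigma^{-1}=\sgn(\sigma)\,j_\gamma\qquad(\sigma\in\Sg_c).
\]

\begin{definition}
For a nonempty self-conjugate partition $\gamma\subseteq\lambda$ of size $c$, set
\[
J_\gamma=\sum_{w\in\Sg_n/(\Sg_c\times\Sg_{n-c})}w\cdot(j_\gamma\otimes\theta_1\cdots\theta_c)\ \in K_c .
\]
\end{definition}

The coefficient of $\theta_1\cdots\theta_c$ in $J_\gamma$ is $j_\gamma$, which acts nontrivially on $M_\lambda$ by \eqref{e restrict}. So $J_\gamma\neq0$.

\begin{lemma}\label{l closed}
If $\gamma$ contains every diagonal cell of $\lambda$, then $\theta J_\gamma=0$.
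\end{lemma}
\begin{proof}
We may assume $c<n$. The coefficient of $\theta_1\cdots\theta_{c+1}$ in $\theta J_\gamma$ is a scalar multiple of
\[
y=\sum_{\sigma\in\Sg_{c+1}}\sgn(\sigma)\,\sigma j_\gamma\sigma^{-1}\in\CC\Sg_{c+1}.
\]
Suppose that $y$ acts nontrivially on $M_\delta$, where $\delta\vdash c+1$. Then so does $j_\gamma$, whence $\delta\supset\gamma$. Moreover, $y$ is a nonzero homomorphism $M_\delta\to M_\delta\otimes\sgn$, so $\delta$ is self-conjugate. The cell $\delta/\gamma$ is thus diagonal, and by hypothesis it is not in $\lambda$. Hence $M_\delta$ does not occur in the restriction of $M_\lambda$ to $\Sg_{c+1}$, and $y$ acts on $M_\lambda$ as zero.
\end{proof}

\subsection{Raising the degree by one}\label{ss raise}

A \emph{minimal cell} of a skew shape $D$ is a cell that contains the entry $1$ in some standard tableau of shape $D$. For such a cell $z$, let $M_D^z$ be the span of the $v_T$ with $T(z)=1$. Then $M_D=\bigoplus_zM_D^z$.

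\begin{lemma}\label{l skew}
Let $D$ be a skew shape with $m$ cells, and suppose that one of its connected components is a single row $C$. Let $z$ be the leftmost cell of $C$ and let $z'\notin C$ be a minimal cell of $D$. Then the component $M_D^z\to M_D^{z'}$ of the operator $L=\sum_{k=2}^m(1\ \,k)$ is nonzero.
\end{lemma}
\begin{proof}
Let $r=|C|$, so that $r<m$. Define the \emph{height} of a standard tableau of shape $D$ to be the sum of its entries in $C$, minus $1+\cdots+r$. By \eqref{e young}, a simple transposition raises the height by at most one. Let $U\subseteq M_D^z$ be the span of the $v_T$ of height $0$, that is, of those in which $C$ is filled with $1,\ldots,r$. This subspace is stable under $\Sg_r\times\Sg_{m-r}$.

For $k>r$, factor $(1\ \,k)=w_ku_k$, where $u_k\in\Sg_r\times\Sg_{m-r}$ and $w_k$ is increasing on both $[1,r]$ and $[r+1,m]$. Then $w_k$ maps $[1,r]$ onto $\{2,\ldots,r,k\}$. Therefore $w_k$ has length $k-1$, and $w_k(r+1)=1$.

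Choose $T$ of height $0$ with $T(z')=r+1$, and put $v=u_m^{-1}v_T\in U$. For $k<m$, the vector $(1\ \,k)v$ involves only tableaux of height at most $m-2$. The remaining term of $Lv$ is $(1\ \,m)v=w_mv_T$. The tableau $w_mT$ has height $m-1$, so each of the $m-1$ steps in a reduced word for $w_m$ exchanges an entry in $C$ with an entry outside $C$. Since $C$ is a connected component, each such step gives a standard tableau. The only way to reach height $m-1$ is to take the second term of \eqref{e young} at every step, and these coefficients are all nonzero. Hence $v_{w_mT}$ occurs in $Lv$ with nonzero coefficient. It lies in $M_D^{z'}$ because $w_m(r+1)=1$.
\end{proof}

\begin{proposition}\label{p raise}
Let $\gamma\subset\lambda$ be nonempty and self-conjugate. Suppose that some connected component of $\lambda/\gamma$ is a single row, and that its leftmost cell $z$ is not diagonal and satisfies $z^t\in\lambda$. Then $\Theta J_\gamma\neq0$.
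\end{proposition}
\begin{proof}
Let $c=|\gamma|$ and $\delta=\gamma\cup\{z\}$. Then $\delta$ and $\delta'=\gamma\cup\{z^t\}$ are distinct partitions contained in $\lambda$. The coefficient of $\theta_1\cdots\theta_{c+1}$ in $\Theta J_\gamma$ is a nonzero scalar multiple of
\[
Y=\sum_{\sigma\in\Sg_{c+1}}\sgn(\sigma)\,\sigma L_{c+1}j_\gamma\,\sigma^{-1}.
\]
Decompose $M_\lambda$ by \eqref{e restrict}, with $c+1$ in place of $c$. We show that the component
\begin{equation}\label{e block}
M_\delta\otimes M_{\lambda/\delta}\longrightarrow M_{\delta'}\otimes M_{\lambda/\delta'}
\end{equation}
of $Y$ is nonzero.

Write $L_{c+1}=L^-+L^+$, where $L^-$ is the sum of the transpositions $(k\ \,c{+}1)$ with $k\leq c$. Since $L^-j_\gamma$ lies in $\CC\Sg_{c+1}$, it contributes nothing to \eqref{e block}. The operator $L^+j_\gamma$ acts on $M_\gamma\otimes M_{\lambda/\gamma}$ as $j_\gamma\otimes L$, with $L$ as in Lemma \ref{l skew}, and it kills the other $\Sg_c$-isotypic components. Hence the component \eqref{e block} of $L_{c+1}j_\gamma$ is $\iota\otimes\psi$, where $\iota$ is the composite
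\[
M_\delta\twoheadrightarrow M_\gamma\xrightarrow{\ j_\gamma\ }M_\gamma\hookrightarrow M_{\delta'}
\]
and $\psi$ is the component $M_{\lambda/\gamma}^z\to M_{\lambda/\gamma}^{z^t}$ of $L$. By Lemma \ref{l skew}, $\psi\neq0$.

The component \eqref{e block} of $Y$ is therefore $\hat\iota\otimes\psi$, where $\hat\iota=\sum_{\sigma\in\Sg_{c+1}}\sgn(\sigma)\sigma\iota\sigma^{-1}$. It remains to show that $\hat\iota\neq0$. Choose a linear isomorphism $\tau:M_{\delta'}\to M_\delta$ with $\tau\sigma=\sgn(\sigma)\sigma\tau$ for all $\sigma\in\Sg_{c+1}$. Then $\tau\iota$ is a nonzero $\Sg_c$-endomorphism of the multiplicity-free $\Sg_c$-module $M_\delta$, and it kills every summand except $M_\gamma$. By Schur's lemma it has nonzero trace. So does $\tau\hat\iota=\sum_\sigma\sigma(\tau\iota)\sigma^{-1}$.
\end{proof}

\begin{corollary}\label{c two degrees}
Let $\gamma\subseteq\lambda$ be a self-conjugate partition containing every diagonal cell of $\lambda$. Then $|\gamma|-1\in H(\lambda)$. If $\gamma$ also satisfies the hypothesis of Proposition \ref{p raise}, then $|\gamma|\in H(\lambda)$.
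\end{corollary}
\begin{proof}
By Lemma \ref{l closed}, $\theta J_\gamma=0$, and hence $\theta\Theta J_\gamma=-\Theta\theta J_\gamma=0$. Apply Proposition \ref{p forms}~(i) to $J_\gamma$ and to $\Theta J_\gamma$.
\end{proof}

\subsection{A square with one extra row}\label{ss product}

We use a special case of Macdonald's norm formula \cite[Ch.~VI, \S9]{Mac}. Let $P_\alpha=P_\alpha(x_1,\ldots,x_k;q,q^2)$ be a Macdonald polynomial and let $\CT$ denote the constant term in $x_1,\ldots,x_k$. Then
\begin{equation}\label{e mac}
\frac1{k!}\CT\ P_\alpha(x)P_\alpha(x^{-1})\prod_{i\neq j}\Big(1-\frac{x_i}{x_j}\Big)\Big(1-q\frac{x_i}{x_j}\Big)
=\prod_{i<j}\frac{1-q^{\alpha_i-\alpha_j+2(j-i)+1}}{1-q^{\alpha_i-\alpha_j+2(j-i)-1}}.
\end{equation}
For $\alpha=(1^p)$ we have $P_\alpha=e_p$, and \eqref{e mac} is an identity of polynomials in $q$.

\begin{proposition}\label{p product}
If $1\leq p<k$, then
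\[
(1+t)\,G_{(k^k,p)}(t)=\qbin{k}{p}_{t^2}\ \prod_{i=1}^{p}(1+t^{2i-1})\prod_{i=1}^{k-p}(1+t^{2i-1}).
\]
Consequently, $H((k^k,p))=[0,k^2-1]$.
\end{proposition}
\begin{proof}
We work with the conjugate shape $\lambda=(k^k)+(1^p)$, for which $\lambda\cap\lambda'=(k^k)$. In $k$ variables, $s_\lambda(x)=(x_1\cdots x_k)^ke_p(x)$. So for $\gamma\subseteq(k^k)$, the $GL_k$-character $s_\lambda(x)s_\gamma(x^{-1})$ is a polynomial. The multiplicity of $s_\beta$ in it is the Littlewood--Richardson coefficient $c^\lambda_{\beta\gamma}$, and hence it equals $s_{\lambda/\gamma}(x)$. All constituents of $s_{\lambda/\gamma}$ have at most $k$ rows, so orthogonality of $GL_k$-characters gives
\[
\langle s_{\lambda/\gamma},s_{\lambda/\gamma'}\rangle=\frac1{k!}\CT\ e_p(x)e_p(x^{-1})\,s_\gamma(x^{-1})s_{\gamma'}(x)\prod_{i\neq j}\Big(1-\frac{x_i}{x_j}\Big).
\]
By the dual Cauchy identity,
\[
\sum_{\gamma\subseteq(k^k)}t^{|\gamma|}s_\gamma(x^{-1})s_{\gamma'}(x)=(1+t)^k\prod_{i\neq j}\Big(1+t\frac{x_i}{x_j}\Big).
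\]
Proposition \ref{p forms}~(ii) now shows that $(1+t)G_\lambda(t)$ is $(1+t)^k$ times \eqref{e mac}, with $\alpha=(1^p)$ and $q=-t$. On the right side of \eqref{e mac}, the factors with $i<j\leq p$ telescope to $\prod_{i=1}^p\frac{1+t^{2i-1}}{1+t}$. Those with $p<i<j$ give the same product with $k-p$ in place of $p$. Those with $i\leq p<j$ telescope to $\qbin{k}{p}_{t^2}$. This proves the formula.

Thus $G_\lambda(t)$ has degree $k^2-1$ and is the product of $(1+t)\qbin{k}{p}_{t^2}$ with some binomials $1+t^h$, where $h<2k$. The support of the first factor is an interval of $2p(k-p)+2\geq2k$ integers starting at $0$. Multiplying by these binomials creates no gaps.
\end{proof}

\subsection{Completing the proof of the Hook Criterion}\label{ss complete}

\begin{proof}[Proof of Theorem \ref{t hook}]
Put $\kappa=\lambda\cap\lambda'$ and $N=|\kappa|$. By Proposition \ref{p forms}~(iii), it suffices to show that $[0,N-1]\subseteq H(\lambda)$. We use induction on $n$, applying Proposition \ref{p semigroup} without further mention.

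Let $\ell=\ell(\lambda)$ and $p=\lambda_\ell$. After conjugating if necessary, we may assume that either $\ell>\lambda_1$, or else $\ell=\lambda_1$ and $p\leq\lambda'_\ell$. Let $\mu$ be $\lambda$ with its last row deleted.

\emph{The case $\ell>\lambda_1$.} Here $\mu\cap\mu'=\kappa$, so we are done by induction unless $\mu$ is a rectangle. If it is, then $\lambda=(k^{\ell-1},p)$ with $p<k\leq\ell-1$, and $N=k^2$. Deleting rows of length $k$ reduces $\lambda$ to $(k^k,p)$, and Proposition \ref{p product} applies.

\emph{The case $\ell=\lambda_1$.} We have $p<\ell$, since $\lambda$ is not a rectangle. Row $\ell$ and column $\ell$ of $\kappa$ have $p$ cells each, none of them diagonal. Removing them leaves $\mu\cap\mu'$, which has size $N-2p$. For $0\leq i\leq p$, define
\[
\gamma^i=(\mu\cap\mu')\cup\{(\ell,j),(j,\ell):1\leq j\leq i\}.
\]
This is a self-conjugate partition of size $N-2p+2i$, and it contains every diagonal cell of $\lambda$. Suppose $i<p$. The cells $(\ell-1,j)$ with $j\leq p$ belong to $\gamma^i$, so the cells $(\ell,i+1),\ldots,(\ell,p)$ form a connected component of $\lambda/\gamma^i$. The transpose $(i+1,\ell)$ of its leftmost cell lies in $\lambda$. Corollary \ref{c two degrees}, applied to $\gamma^0,\ldots,\gamma^p$, therefore gives
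\[
[N-2p-1,\,N-1]\subseteq H(\lambda).
\]

It remains to cover $[0,N-2p-1]$. This follows by induction unless $\mu$ is a rectangle. If it is, put $k=\ell-1$, so that $\lambda=((k+1)^k,p)$ with $p\leq k$, and $N-2p=k^2$. For $k=1$ there is nothing left to prove. For $k\geq2$, delete the first column of $\lambda$ if $p\geq2$, and the last column if $p=1$. The result is $(k^k,p')$ with $1\leq p'<k$, and Proposition \ref{p product} applies again.
\end{proof}

\begin{example}
For $\lambda=(4,4,4,2)$ we have $\kappa=(4,4,3,2)$, $N=13$, and
\[
\gamma^0=(3,3,3),\qquad\gamma^1=(4,3,3,1),\qquad\gamma^2=(4,4,3,2).
\]
The forms $J_{\gamma^0},\Theta J_{\gamma^0},J_{\gamma^1},\Theta J_{\gamma^1},J_{\gamma^2}$ show that $8,9,10,11,12\in H(\lambda)$. Deleting the first column of $\lambda$ leaves $(3,3,3,1)$, and
\[
G_{(3,3,3,1)}(t)=1+t+t^2+2t^3+2t^4+2t^5+t^6+t^7+t^8
\]
supplies the other degrees. By contrast, $G_{(3,3,3)}(t)=1+t^3+t^5+t^8$.
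\end{example}

\section{Two-row constituents}\label{s two}

We extract explicit submodules of $W_\lambda$ from the formula of Lauda and Panova (\S\ref{ss config}) and collect what we need about rectangles (\S\ref{ss rect}). We then treat shapes with a long row or column (\S\ref{ss long}) and shapes without one (\S\ref{ss short}). The exceptional shapes are dealt with in \S\ref{ss odd}.

\subsection{Configurations}\label{ss config}

For a partition $\rho$, put $Q_j(\rho)=\sum_i\min(j,\rho_i)$. Let $\ell=\ell(\lambda)$. A \emph{configuration} for $\lambda$ is a sequence of partitions $\rho^0,\rho^1,\ldots,\rho^{2\ell}$ such that, for $0\leq i\leq\ell$, both $|\rho^i|$ and $|\rho^{2\ell-i}|$ equal the sum of the last $i$ parts of $\lambda$. Its \emph{vacancy numbers} are
\[
p_{ij}=Q_j(\rho^{i-1})-2Q_j(\rho^i)+Q_j(\rho^{i+1})+3j\,\mathbf 1_{i=\ell}\qquad(0<i<2\ell,\ j\geq1).
\]
The configuration is \emph{admissible} if $p_{ij}\geq0$ whenever $j$ is a part of $\rho^i$. In that case $p_{ij}\geq0$ for all $i$ and $j$ \cite[Lemma 5.2]{LP}. The following is the case $\mu=\lambda$ of \cite[Theorem 5.3]{LP}, written in terms of modules. That theorem builds on work of Kirillov \cite{Kir} and of Kirillov, Schilling, and Shimozono \cite{KSS}.

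\begin{theorem}[Lauda--Panova]\label{t LP}
The module $W_\lambda$ is isomorphic to the direct sum, over all admissible configurations for $\lambda$, of the modules $\bigotimes_{i,j}R_{m_j(\rho^i),\,p_{ij}}$.
\end{theorem}

Suppose $\rho\leq\lambda$ in dominance order, so that $\Delta_j:=Q_j(\rho)-Q_j(\lambda)\geq0$ for all $j$. Define
\[
W_{\lambda,\rho}=\bigotimes_j\Big(R_{m_j(\rho),\,j-2\Delta_j}\otimes R_{m_j(\bar\lambda),\,\Delta_j}^{\otimes2}\Big).
\]
In particular,
\begin{equation}\label{e main term}
W_{\lambda,\lambda}=\bigotimes_jR_{m_j(\lambda),\,j}.
\end{equation}

\begin{proposition}\label{p config}
Let $\lambda$ have $\ell$ parts.
\begin{enumerate}
\item[(i)] For every $\rho\leq\lambda$, the module $W_{\lambda,\rho}$ embeds in $W_\lambda$.
\item[(ii)] Suppose that the Kostka number $K_{\lambda\rho}$ equals $1$ for every $\rho\leq\lambda$ with $\ell$ parts. Then $W_\lambda$ is the direct sum of the $W_{\lambda,\rho}$ over these $\rho$.
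\end{enumerate}
\end{proposition}
\begin{proof}
Take $\rho^\ell=\rho$, and for $i<\ell$ let $\rho^i=\rho^{2\ell-i}$ consist of the last $i$ parts of $\lambda$. If $0<i<\ell$ and $j$ is a part of $\rho^i$, then $j\leq\lambda_{\ell-i+1}$, and so
\[
p_{ij}=\min(j,\lambda_{\ell-i})-\min(j,\lambda_{\ell-i+1})+\Delta_j\mathbf 1_{i=\ell-1}=\Delta_j\mathbf 1_{i=\ell-1}.
\]
If $j$ is a part of $\rho$, then $j\leq\lambda_1$, and so $p_{\ell j}=3j-2\min(j,\lambda_1)-2\Delta_j=j-2\Delta_j$. This configuration thus contributes $W_{\lambda,\rho}$ to Theorem \ref{t LP} if it is admissible, and otherwise $W_{\lambda,\rho}=0$. This proves (i).

For (ii), take any admissible configuration and put $l_i=\ell(\rho^i)=Q_1(\rho^i)$. The inequalities $p_{i1}\geq0$ say that the increments of each of the sequences $l_0,l_1,\ldots,l_\ell$ and $l_{2\ell},l_{2\ell-1},\ldots,l_\ell$ weakly increase, and that the two final increments sum to at most $3$. The first increments are positive. So in one of the two sequences every increment is $1$, and $l_\ell=\ell$.

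Put $\rho=\rho^\ell$. By the Kirillov--Reshetikhin formula \cite{KR},
\[
K_{\lambda\rho}=\sum\ \prod_{0<i<\ell}\ \prod_j\binom{m_j(\rho^i)+p_{ij}}{m_j(\rho^i)},
\]
summed over all $(\rho^1,\ldots,\rho^{\ell-1})$ of the prescribed sizes with $p_{ij}\geq0$ for $i<\ell$. Hence $K_{\lambda\rho}>0$, so $\rho\leq\lambda$ and $K_{\lambda\rho}=1$. The sum then has only one term, so both halves of the configuration are the ones used in (i).
\end{proof}

\subsection{Rectangles}\label{ss rect}

The next lemma is a weak form of known results on Gaussian polynomials. We include a proof, by the method of \cite{PPstrict}, in order to cover all side lengths at once.

\begin{lemma}\label{l rect}
Let $p,a\geq2$ and $r=pa$, and let $u\equiv r\pmod2$ with $0\leq u\leq r$.
\begin{enumerate}
\item[(i)] If $r$ is even and $u\equiv r\pmod4$, then $V_u$ occurs in $R_{p,a}$.
\item[(ii)] If $p,a\geq3$, $u\geq3$, and $u\neq r-2$, then $V_u$ occurs in $R_{p,a}$, with two exceptions. It does not occur if $u=4$ and the sides are $3$ and $4k+2$ for some $k$, or if $u=6$ and $p=a=4$.
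\item[(iii)] If $u\geq2$, then at least one of $V_u$ and $V_{u-2}$ occurs in $R_{p,a}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The table lists the coefficients of $\qbin{a+p}{p}_q$ in degrees at most $r/2$. By Theorem \ref{t rect}, $B((a^p))$ consists of $0$ and the degrees at which they strictly increase.
\[
\begin{array}{c|l}
p\times a&\text{coefficients}\\\hline
2\times2&1,1,2\\
2\times3&1,1,2,2\\
3\times3&1,1,2,3,3\\
3\times4&1,1,2,3,4,4,5\\
3\times5&1,1,2,3,4,5,6,6\\
3\times6&1,1,2,3,4,5,7,7,8,8\\
4\times4&1,1,2,3,5,5,7,7,8\\
4\times6&1,1,2,3,5,6,9,10,13,14,16,16,18\\
5\times5&1,1,2,3,5,7,9,11,14,16,18,19,20\\
5\times6&1,1,2,3,5,7,10,12,16,19,23,25,29,30,32,32
\end{array}
\]

Statement (i) says that $B((a^p))$ contains all even $b\leq r/2$. A rectangle of even area can be assembled, using $+$ and $\sqcup$, from rectangles of size $2\times2$, rectangles of size $3\times4$, and at most one of size $2\times3$. So (i) follows from the table and Proposition \ref{p semigroup}.

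Apart from the exceptions, (ii) says that $B((a^p))\supseteq[2,\lfloor(r-3)/2\rfloor]$. Suppose that a rectangle has $B\supseteq[2,h]$ with $h\geq3$. Attach to it a rectangle with sides at least $2$ and area $r'$ divisible by $4$. By (i), the result has $B\supseteq[2,h+r'/2]$. We may thus increase a side by $4$, or by $2$ if the other side is even. Starting from the sizes $3\times3$, $3\times4$, $3\times5$, $4\times6$, $5\times5$, and $5\times6$, this proves (ii) for all sizes except $4\times4$ and $3\times(4k+2)$. The size $4\times4$ is read from the table. Starting from $3\times6$ proves (ii) for $3\times(4k+2)$ and $u\neq4$.

The constituents $V_u$ of $R_{c,3}$ correspond to the covariants of degree $c$ and order $u$ of a binary cubic. It is classical that these covariants are generated by four of them, with $(\text{degree},\text{order})$ equal to $(1,3)$, $(2,2)$, $(3,3)$, and $(4,0)$. A covariant of order $4$ therefore has degree divisible by $4$. This finishes (ii).

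Finally, (iii) follows from (i) if $r$ is even and from (ii) if $r$ is odd.
\end{proof}

\subsection{Shapes with a long row}\label{ss long}

The following bound also follows from results of Briand, Orellana, and Rosas on reduced Kronecker coefficients \cite{BOR}. We give a direct proof.

\begin{proposition}\label{p upper}
If $b\in B(\lambda)$, then $n-b\geq\lambda_1-\lambda_2$.
\end{proposition}
\begin{proof}
Put $A_c=\sum_{\beta\vdash c}\langle s_{\lambda/\beta},s_{\lambda/\beta}\rangle$. By \eqref{e restrict}, this is the dimension of the space of $\Sg_c\times\Sg_{n-c}$-invariants in $M_\lambda\otimes M_\lambda$. So $g(\lambda,\lambda,(n-b,b))=A_b-A_{b-1}$.

Suppose that $b\leq n-b<\lambda_1-\lambda_2$, and let $c\in\{b-1,b\}$. Then $|\bar\lambda|+\lambda_2\leq c\leq\lambda_1-\lambda_2$. It follows that $\beta\mapsto\bar\beta$ is a bijection from the partitions $\beta\subseteq\lambda$ of size $c$ to the partitions contained in $\bar\lambda$. Each such $\beta$ has $\beta_1\geq\lambda_2$, so $s_{\lambda/\beta}=h_kf$, where $f=s_{\bar\lambda/\bar\beta}$ and $k=\lambda_1-\beta_1\geq\lambda_2$. Writing $h_i^\perp$ for the adjoint of multiplication by $h_i$, we have
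\[
\langle h_kf,h_kf\rangle=\sum_{i=0}^k\langle h_i^\perp f,h_i^\perp f\rangle .
\]
This does not depend on $k\geq\lambda_2$, because $h_i^\perp f=0$ for $i>\lambda_2$. Hence $A_b=A_{b-1}$.
\end{proof}

\begin{proposition}\label{p long}
Let $\lambda$ be non-rectangular with $\lambda_1\geq n/2$. Suppose that $0\leq b\leq n/2$ and $n-b\geq\lambda_1-\lambda_2$. Then $b\in B(\lambda)$, unless $\ell(\lambda)=2$ and $b=n/2$ is odd.
\end{proposition}
\begin{proof}
Put $m=|\bar\lambda|\leq\lambda_1$. The hypotheses force $\lambda_1>\lambda_2$, so \eqref{e main term} contains $V_{\lambda_1}\otimes V_m$. This gives $[0,m]\subseteq B(\lambda)$. Applied to hooks, the same argument shows that $1\in B((2,1))$ and that $(c,1^c)$ is balanced for $c\geq2$. By conjugation, $(c+2,1^c)$ is balanced for $c\geq1$. The shape $(2,2)$ is balanced as well.

Now let $b=m+i$, where $1\leq i\leq\lambda_2$ and $m+2i\leq\lambda_1$. The partition $\bar\lambda$ has $\lambda_2$ columns; call a column \emph{short} if it has length $1$. Select $i$ of the columns. Suppose first that the number of unselected short columns is even. Take
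\begin{itemize}
\item a copy of $(c+2,1^c)$ for each selected column of length $c$,
\item a copy of $(c,1^c)$ for each unselected column of length $c\geq2$,
\item a copy of $(2,2)$ for each pair of unselected short columns.
\end{itemize}
The sum of these partitions is $(m+2i,\lambda_2,\lambda_3,\ldots)$, which is therefore balanced and has size $2b$. Adding a one-row partition gives $b\in B(\lambda)$.

If no column is short, or if $i=\lambda_2$, there are no unselected short columns. If there are columns of both kinds and $i<\lambda_2$, the number of selected short columns can be given either parity. So the only remaining case is that $\ell(\lambda)=2$ and $\lambda_2-i$ is odd. Then $b=\lambda_2+i$ is odd, and we may assume $b<n/2$, that is, $m+2i<\lambda_1$. We can then use $(2,1)$ for the one unpaired column.
\end{proof}

\subsection{Shapes with no long row or column}\label{ss short}

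The \emph{blocks} of $\lambda$ are the nonempty rectangles $(j^{m_j(\lambda)})$. Each block contributes one factor to \eqref{e main term}. Note that $\lambda$ and $\lambda'$ have the same number of blocks.

\begin{proposition}\label{p short}
Let $\lambda$ be non-rectangular with $\lambda_1,\lambda'_1<n/2$, and let $0\leq b\leq n/2$. Then $b\in B(\lambda)$, except possibly when $\lambda$ has exactly two blocks and $b=n/2$ is odd.
\end{proposition}
\begin{proof}
Put $w=n-2b$. If $\lambda=(a^p,c^q)$ has two blocks, both of odd area, then the blocks of $\lambda'$ have the even areas $(p+q)c$ and $p(a-c)$. In this case we replace $\lambda$ by $\lambda'$. We now show that $V_w$ occurs in \eqref{e main term}.

Let $r$ be the largest area of a block, and put $e=n-r\geq1$. The module \eqref{e main term} contains $\bigotimes_jV_{jm_j(\lambda)}$, and this contains $V_w$ if $r\leq e$. So assume $r>e$. The largest block then has both sides at least $2$, since $\lambda_1,\lambda'_1<n/2$. Write \eqref{e main term} as $R\otimes T$, where $R$ is the factor of the largest block. Then $T$ contains $V_e$.

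Suppose $w\geq1$. It is enough to find a constituent $V_u$ of $R$ with $|w-e|\leq u\leq w+e$. We have $|w-e|\leq r$, so we may take $u=r$ if $r\leq w+e$. Otherwise, Lemma \ref{l rect}~(iii) allows us to take $u=w+e$ or $u=w+e-2$.

Suppose $w=0$. We need a common constituent of $R$ and $T$. If $\lambda$ has at least three blocks, then $T$ contains both $V_e$ and $V_{e-2}$, and Lemma \ref{l rect}~(iii) applies. If $\lambda$ has two blocks and $b$ is even, then $r$ and $e$ are even and $4$ divides $r+e$. Hence $e\equiv r\pmod4$, and $V_e$ occurs in $R$ by Lemma \ref{l rect}~(i).
\end{proof}

\subsection{The exceptional shapes}\label{ss odd}

Call two $SL_2$-modules \emph{disjoint} if they have no common constituent, or equivalently, if their tensor product has no nonzero invariant.

\begin{proposition}\label{p zero}
An exceptional partition is not balanced.
\end{proposition}
\begin{proof}
We may assume that $\lambda$ itself appears in \eqref{e list}. Up to duality and a power of the determinant, the $GL_{\ell(\lambda)}$-module of highest weight $\lambda$ is then a symmetric or exterior power of the defining module. Its weight spaces are one-dimensional, so Proposition \ref{p config}~(ii) applies.

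Let $\lambda=(a,c)$ and $\rho=(x,y)$. If $x>y$, then $W_{\lambda,\rho}=R_{1,3x-2a}\otimes R_{1,2c-y}$. This has no invariant, since $(3x-2a)-(2c-y)=x-y$. If $x=y=n/2$, then $W_{\lambda,\rho}=R_{2,2c-n/2}$. This has no invariant by \eqref{e thin}, since $n/2$ is odd.

For the other shapes there are at most two choices of $\rho$, and we obtain the following.
\[
\begin{array}{c|l}
\lambda&W_\lambda\\\hline
(c+1,c,c)&R_{1,c+1}\otimes R_{2,c}\\
(c+2,c,c)&(R_{1,c+2}\otimes R_{2,c})\oplus(R_{2,c-1}\otimes R_{1,c})\\
(c+1,c+1,c)&R_{2,c+1}\otimes R_{1,c}\\
(c+2,c+2,c)&(R_{2,c+2}\otimes R_{1,c})\oplus(R_{1,c+2}\otimes R_{2,c-1})\\
(c+1,c+1,c,c)&R_{2,c+1}\otimes R_{2,c}\\
(4,2^q)&(R_{1,4}\otimes R_{q,2})\oplus(R_{2,1}\otimes R_{q-1,2})\\
(3,3,2^q)&R_{2,3}\otimes R_{q,2}\\\hline
(4,3^q)&R_{1,4}\otimes R_{q,3}\\
(4,4,4,4,3,3)&R_{4,4}\otimes R_{2,3}
\end{array}
\]
In each tensor product in the first seven rows, the two areas are even and sum to $n$ or $n-4$, so they are different modulo $4$. By \eqref{e thin}, each factor has only constituents $V_u$ with $u$ congruent to its area modulo $4$. The two factors are thus disjoint.

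In the eighth row $q\equiv2\pmod4$, so $V_4$ does not occur in $R_{q,3}$, by Lemma \ref{l rect}~(ii) or, for $q=2$, by \eqref{e thin}. In the last row, $R_{2,3}=V_6\oplus V_2$, and the table in the proof of Lemma \ref{l rect} shows that neither summand occurs in $R_{4,4}$.
\end{proof}

\begin{proposition}\label{p two blocks}
Suppose that $n\equiv2\pmod4$, that $\lambda$ has exactly two blocks, and that $\lambda_1,\lambda'_1<n/2$. If $\lambda$ is not balanced, then it is exceptional.
\end{proposition}
\begin{proof}
We first record some balanced shapes. By Lemma \ref{l rect}~(i), $(2,2)$, $(2^4)$, and $(4^3)$ are balanced. By Proposition \ref{p long}, so is $(2k+2,2^k)$ for $k\geq2$. By Proposition \ref{p config}~(i), so are $(5,5,2,2)$ and $(6,4^4)$, because the modules
\[
W_{(5,5,2,2),(5,4,3,2)}=V_5\otimes V_2\otimes V_1\otimes V_2,\qquad
W_{(6,4^4),(5,5,4,4,4)}=R_{2,3}\otimes R_{3,4}
\]
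have invariants; in the second, both factors contain $V_6$.

Call $R_{p,a}$ \emph{wide} if $p,a\geq3$. Let $R$ be wide of area $r$, and let $R'$ be a module $R_{p',a'}$ of area $r'>0$, where $r+r'\equiv2\pmod4$. If $R$ and $R'$ are disjoint, then Lemma \ref{l rect} yields the following.
\begin{enumerate}
\item[(a)] $R'$ is not wide. Otherwise $R$ and $R'$ share $V_3$ if their areas are odd. If their areas are even, they share $V_6$, unless one of them is $R_{4,4}$, in which case they share $V_8$.
\item[(b)] If $R'=R_{2,u}$ with $u\geq2$, then either $u=2$ and $R\cong R_{3,4k+2}$, or $u=3$ and $R=R_{4,4}$. Indeed, for even $u\geq4$ the modules share $V_8$. For odd $u$ they share $V_6$ if $R\neq R_{4,4}$, and they share $V_{10}$ if $R=R_{4,4}$ and $u\geq5$.
\item[(c)] If $R'=V_u$ with $u\leq r$, then $u\in\{1,2,r-2\}$, or $u=4$ and $R\cong R_{3,4k+2}$, or $u=6$ and $R=R_{4,4}$.
\end{enumerate}

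Write $\lambda=((x+y)^p,x^q)$ with $p,q,x,y\geq1$. Conjugation interchanges $p$ with $x$ and $q$ with $y$. Since neither $\lambda$ nor $\lambda'$ is balanced, \eqref{e main term} shows that
\begin{align}
&R_{p,x+y}\text{ and }R_{q,x}\text{ are disjoint,}\label{e A}\\
&R_{p+q,x}\text{ and }R_{p,y}\text{ are disjoint.}\label{e B}
\end{align}
Up to conjugation, there are three cases.

\emph{The case $p,q,x,y\geq2$.} We show that this cannot occur. If $p=x=2$, then $n=4+2(q+y)$, so we may assume that $q$ is even and $y$ is odd. Then $\lambda$ is obtained from $(5,5,2,2)$ and copies of $(2,2)$ using $+$ and $\sqcup$, so it is balanced.

Otherwise we may assume $p\geq3$, so that $R_{p,x+y}$ is wide. By \eqref{e A}, (a), and (b), either $(p,q,x)=(3,2,2)$ and $y\geq4$, or $(p,q,x,y)=(4,3,2,2)$. In the first case $R_{5,2}$ and $R_{3,y}$ are not disjoint, by (b), contrary to \eqref{e B}. In the second case $\lambda'=(7,7,4,4)=(5,5,2,2)+(2^4)$ is balanced.

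\emph{The case $p=1$.} Put $a=x+y$, so that $\lambda=(a,x^q)$. From $\lambda_1,\lambda'_1<n/2$ we get $a<qx$ and $q,x\geq2$.

Suppose $x=2$. Then $a$ is even and $q\equiv a/2-1\pmod2$. If $a\geq6$, then $\lambda$ is obtained from $(a,2^{a/2-1})$ and copies of $(2,2)$ using $\sqcup$, so it is balanced. Hence $\lambda=(4,2^q)$, which is exceptional.

Suppose $x\geq3$. Then $R_{q+1,x}$ is wide, and $y<(q+1)x-2$. By \eqref{e B} and (c), either $y\leq2$, or $y=4$ and $R_{q+1,x}\cong R_{3,4k+2}$, or $\lambda=(10,4^3)$. The last shape is $(8,2^3)+(2^4)$, which is balanced.
\begin{itemize}
\item Let $q=2$. If $y=4$, then $\lambda$ is the sum of $(6,2,2)$ and copies of $(4^3)$, so it is balanced. Hence $y\leq2$, and $\lambda$ is exceptional.
\item Let $q\geq3$. By \eqref{e A} and (c), either $a=4$, or $\lambda=(6,4^4)$, or $a=qx-2$. In the first case $\lambda=(4,3^q)$ is exceptional, and in the second it is balanced. In the third case $y=(q-1)x-2\geq4$. So $y=4$ and $q=x=3$, contradicting $R_{q+1,x}\cong R_{3,4k+2}$.
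\end{itemize}

\emph{The case $p,x\geq2$ and $q=1$.} Again put $a=x+y$, so that $\lambda=(a^p,x)$.

Suppose $p=2$. Then $x$ is even. If $x=2$, then $\lambda'=(3,3,2^{a-2})$. If $x\geq4$, then $R_{3,x}$ is wide, and \eqref{e B} and (b) give $y\leq2$. In both cases $\lambda$ is exceptional.

Suppose $p\geq3$. Then $R_{p,a}$ is wide. Since $2\leq x<a$, \eqref{e A} and (c) show that either $x=2$, or else $x=4$, $p=3$, and $a\equiv2\pmod4$. If $x=2$, then \eqref{e B} and (b) show that $R_{p,y}$ is not wide. So $y\leq2$, and $\lambda'$ is $(p+1,p+1,p)$ or $(p+1,p+1,p,p)$. If $x=4$, then \eqref{e B} and (a) give $y=2$, and $\lambda'=(4,4,4,4,3,3)$. All of these shapes are exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t two}]
The first assertion is Proposition \ref{p zero}. The inequality is necessary by Proposition \ref{p upper}, applied to $\lambda$ and to $\lambda'$. If $\lambda_1\geq n/2$ or $\lambda'_1\geq n/2$, it is sufficient by Proposition \ref{p long}, applied to $\lambda$ or to $\lambda'$. Otherwise it is sufficient by Propositions \ref{p short} and \ref{p two blocks}.
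\end{proof}

\section{Consequences of the two criteria}\label{s consequences}

\subsection{Self-conjugate shapes}

A Kronecker square contains the sign module only if $\lambda=\lambda'$. So only self-conjugate shapes can have the property, asked for in the tensor square conjecture of \cite{PPV}, that $M_\lambda\otimes M_\lambda$ contains every irreducible module. The next result shows that testing against hooks and two-row shapes rules out none of them except the shapes $(k^k)$.

\begin{corollary}\label{c selfconj}
Let $\lambda\vdash n$ be self-conjugate and not of the form $(k^k)$. Then $g(\lambda,\lambda,\nu)>0$ for every $\nu\vdash n$ that is a hook, has two rows, or has two columns.
\end{corollary}
\begin{proof}
The shape $\lambda$ is not a rectangle and $|\lambda\cap\lambda'|=n$, so all hooks occur. Since $n\geq2\lambda_1-1$ and $\lambda_2\geq1$, we have $\lambda_1-\lambda_2<n/2$. So the inequality in Theorem \ref{t two} always holds. A self-conjugate shape with two blocks has the form $(a^p,p^{a-p})$. Its size $p(2a-p)$ is odd or divisible by $4$, so $\lambda$ is not exceptional. Finally, $g(\lambda,\lambda,\nu')=g(\lambda,\lambda',\nu)=g(\lambda,\lambda,\nu)$.
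\end{proof}

\subsection{Comparison with the character criterion}

For self-conjugate $\lambda$, Pak, Panova, and Vallejo \cite{PPV} showed that $g(\lambda,\lambda,\nu)>0$ whenever the character of $M_\nu$ is nonzero on the class whose cycle lengths are the diagonal hook lengths of $\lambda$. Their criterion rests on the splitting of $M_\lambda$ over the alternating group. The element $j_\gamma$ comes from the same source, since its two eigenspaces are the two halves of $M_\gamma$. Here it is applied to subshapes $\gamma$ of $\lambda$, which is why $\lambda$ need not be self-conjugate. The algebra $K$ in which we multiply these elements is an exterior analogue, for $\Sg_n$, of the family algebras of A.~A.~Kirillov \cite{AAK}.

\subsection{Arbitrary pairs}

Both criteria can be checked in time polynomial in the length of a list of the parts of $\lambda$ written in binary. For general pairs $\lambda,\mu$, Lauda and Panova \cite{LP} leave open whether positivity of two-row coefficients is even in coNP. Our construction of $J_\gamma$ uses the identity map of $M_{\lambda/\gamma}$, and we know no substitute for it when $\mu\neq\lambda$.

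\begin{problem}
For arbitrary $\lambda,\mu\vdash n$, give an explicit description of the set of $d$ such that $g(\lambda,\mu,(n-d,1^d))>0$. In particular, for which pairs is it an interval?
\end{problem}

\end{document}
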